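\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\lL}{\lambda_{\mathrm L}}
\newcommand{\lP}{\lambda_{\mathrm P}}
\newcommand{\li}{\lambda_\infty}
\newcommand{\tL}{\tau_{\mathrm L}}
\newcommand{\eP}{e_{\mathrm P}}
\newcommand{\HL}{H^{\mathrm L}}
\newcommand{\xc}{x_{\mathrm c}}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\bW}{\mathbf W}
\newcommand{\bB}{\mathbf B}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bE}{\mathbf E}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bXi}{\boldsymbol\Xi}
\begin{document}

\title{The semiclassical modified nonlinear Schr\"odinger equation with transsonic initial data: the sonic line and the hyperbolic region}
\author{Claude}
\date{Autonomous unpublished manuscript}

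\begin{abstract}
For an explicit family of transsonic initial data, DiFranco and Miller found the leading term of the semiclassical limit of the modified nonlinear Schr\"odinger equation in the region where the dispersionless system is elliptic. We extend their theorem across the sonic line, into the hyperbolic region, and to all orders. The exact solution has a single locally uniform WKB expansion on a set containing the elliptic region, the whole sonic line, a hyperbolic wedge that widens linearly for all time, and the whole real line up to the first gradient catastrophe. At later times this set is delimited by explicit inequalities. In particular, no transition layer forms at the sonic line.
\end{abstract}
\maketitle

\section{Introduction}
Fix $\alpha>0$, and let $\phi_\epsilon$ solve the modified nonlinear Schr\"odinger (MNLS) equation
\begin{equation}
i\epsilon\phi_t+\tfrac12\epsilon^2\phi_{xx}+|\phi|^2\phi+i\alpha\epsilon(|\phi|^2\phi)_x=0,\qquad x\in\mathbb R,\quad t>0,
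\end{equation}
with the initial condition
\begin{equation}\label{data}
\phi_\epsilon(x,0)=\operatorname{sech}(x)e^{iS_0(x)/\epsilon},\qquad S_0(x)=\delta x+\mu\log\cosh x .
\end{equation}
We study the limit $\epsilon\downarrow0$. If $\phi_\epsilon\approx\sqrt\rho\,e^{iS/\epsilon}$ and $u=S_x$, then formally $(\rho,u)$ obeys the \emph{dispersionless MNLS system}
\begin{equation}\label{dless}
\rho_t+(\rho u+\tfrac32\alpha\rho^2)_x=0,\qquad u_t+(\tfrac12u^2-\rho+\alpha\rho u)_x=0 .
\end{equation}
This system is hyperbolic (supersonic) where $Q:=\alpha^2\rho+\alpha u-1$ is positive, and elliptic (subsonic) where $Q$ is negative. We assume throughout that
\begin{equation}\label{cond}
\alpha\mu>|1-\alpha\delta|\qquad\text{and}\qquad\mu^2>4(1-\alpha\delta).
\end{equation}
The first inequality makes $Q(x,0)$ change sign exactly once, so the data are \emph{transsonic}. The second excludes eigenvalues of the scattering problem.

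The general results on this limit are local in time. Desjardins, Lin, and Tso \cite{DLT} and Desjardins and Lin \cite{DL} treat Sobolev data under a sign condition that forces hyperbolicity. Carles and Gallo \cite{CG} remove that condition for analytic data, on a short time interval. For the data \eqref{data}, DiFranco and Miller computed the scattering data exactly \cite{DM08}. With Muite \cite{DMM} they described a moving \emph{sonic line} $x=\xc(t)$, on which the Jacobian of their endpoint equations vanishes.

The closest result to ours is the main theorem of \cite{DM13}. Under \eqref{cond}, it gives $\phi_\epsilon=\sqrt\rho\,e^{iS/\epsilon}+O(\epsilon)$ on compact subsets of the elliptic region $x<\xc(t)$, $t\ge0$. The identity $S(x,0)=S_0(x)$ rests there on a numerical check. The hyperbolic region was left to a sequel, which to our knowledge has not appeared. Our main result is the following.

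\begin{theorem}\label{main}
Assume \eqref{cond}. There are a relatively open set $\mathcal G\subset\mathbb R\times[0,\infty)$ and smooth real functions $S$, $A_0>0$, $A_1,A_2,\dots$ on $\mathcal G$, all independent of $\epsilon$, such that for every $N\ge1$
\begin{equation}\label{expansion}
\phi_\epsilon(x,t)=e^{iS(x,t)/\epsilon}\Big(\sum_{n=0}^{N-1}(i\epsilon)^nA_n(x,t)+O(\epsilon^N)\Big)
\end{equation}
uniformly on compact subsets of $\mathcal G$. The fields $\rho=A_0^2$ and $u=S_x$ are real-analytic and solve \eqref{dless}, with $A_0(x,0)=\operatorname{sech}x$ and $S(x,0)=S_0(x)$. In particular $|\phi_\epsilon|^2=\rho+O(\epsilon^2)$. Moreover:
\begin{enumerate}
\item[(i)] $\mathcal G$ contains an analytic curve $x=\xc(t)$, $t\ge0$, on which $Q=0$ and $Q_x>0$. Elsewhere in $\mathcal G$, $Q$ has the sign of $x-\xc(t)$.
\item[(ii)] The fast characteristic $x=x_\infty(t)$ of \eqref{dless} that starts at
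\[
x_\infty(0)=\frac12\log\frac{\mu^2}{4(\alpha\mu+\alpha\delta-1)}
\]
exists for all $t\ge0$ and lies to the right of $\xc(t)$. The set $\mathcal G$ contains every point with $x\le x_\infty(t)$. As $t\to\infty$, $\xc(t)/t\to1/\alpha$ and $x_\infty(t)/t\to\delta+\mu>1/\alpha$.
\item[(iii)] $\mathcal G$ contains $\mathbb R\times[0,t_{\mathrm b})$, where $t_{\mathrm b}\in(0,\infty)$ is the time of the first gradient catastrophe of $(\rho,u)$.
\item[(iv)] Each fast characteristic that starts to the right of $x_\infty(0)$ lies in $\mathcal G$ until the first time at which one of the inequalities in Definition~\ref{adm} fails. This time is finite and at least $t_{\mathrm b}$.
\end{enumerate}
\end{theorem}

The functions $A_0$ and $S$ come from the explicit hodograph formulae \eqref{XT}. The inequalities in (iv) are of Lax--Levermore type \cite{LL}, and rapid oscillations are expected to begin where they fail. We do not study those oscillations, and we do not prove that \eqref{expansion} is false outside $\mathcal G$.

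We use the steepest descent method \cite{DZ}, with a phase function of the kind introduced in \cite{DVZ} and applied to the focusing equation in \cite{TVZ}. From \cite{DM13} we take the factor that cancels the poles of the reflection coefficient. Three further ingredients are needed.
\begin{itemize}
\item Two Herglotz functions control the hodograph solution globally. They replace the zero count of \cite{DM13} and show that only the fast family of characteristics can break.
\item One Airy parametrix is used on a large domain, as in \cite{WZ} for orthogonal polynomials. Here its argument has two zeros, which are allowed to collide. This gives uniformity at the sonic line.
\item The parametrix degenerates on two characteristics. We cross them with a relative energy estimate of the type developed in \cite{GLT}.
\end{itemize}

In \S\ref{sec:data} and \S\ref{sec:RHP} we record the scattering data and the Riemann--Hilbert problem. In \S\ref{sec:H} we construct the phase function and the set $\mathcal G$. The steepest descent analysis is in \S\ref{sec:DZ}, and \S\ref{sec:energy} completes the proof.

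We write $\sigma_1,\sigma_2,\sigma_3$ for the Pauli matrices, an asterisk for complex conjugation, and $f^\#(k):=f(k^*)^*$. We set
\[
\bU(z):=\begin{bmatrix}1&z\\0&1\end{bmatrix},\qquad \bL(z):=\begin{bmatrix}1&0\\z&1\end{bmatrix}.
\]
Values at real $\lambda$ are limits from the upper half-plane $\mathbb C_+$. Constants $C$ are positive and independent of $\epsilon$.

\section{The Scattering Data and Their Properties}\label{sec:data}
\subsection{Exact formulae}
From now on we use the frame moving with speed $1/\alpha$. The function
\begin{equation}\label{frame}
\psi(x,t):=\sqrt\alpha\,\phi_\epsilon(x+t/\alpha,t)\,e^{-i(x/\alpha+t/(2\alpha^2))/\epsilon}
\end{equation}
solves $i\epsilon\psi_t+\frac12\epsilon^2\psi_{xx}+i\epsilon(|\psi|^2\psi)_x=0$, and it is smooth for all time \cite{JLPS}. Where $\psi\ne0$, the fields $r=|\psi|^2$, $v=\epsilon\Im(\psi_x/\psi)$, and $m=r+v$ satisfy
\begin{equation}\label{rm}
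r_t+(rm+\tfrac12r^2)_x=0,\qquad m_t+(rm+\tfrac12m^2)_x=\tfrac12\epsilon^2\big((\sqrt r)_{xx}/\sqrt r\big)_x .
\end{equation}
For $\epsilon=0$ this is \eqref{dless}, with $r=\alpha\rho$, $v=u-1/\alpha$, and $m=Q/\alpha$. Until \S\ref{sec:energy}, the letters $r,v,m$ refer to this dispersionless case. Put $\nu:=\delta-1/\alpha$. The initial values are $r_0=\alpha\operatorname{sech}^2x$, $v_0=\nu+\mu\tanh x$, and $m_0=r_0+v_0$. The conditions \eqref{cond} read $\mu>|\nu|$ and $\mu^2+4\alpha\nu>0$.

Let $k$ be $2/\sqrt\alpha$ times the spectral parameter of \cite{DM13}, and let $\lambda:=k^2$. We identify the first quadrant of the $k$-plane with $\mathbb C_+$. Set
\begin{gather*}
D:=(\mu^2-4\alpha\lambda)^{1/2},\quad \Re D\ge0,\qquad \lP:=\mu-\nu,\qquad\li:=-\mu-\nu,\\
\tau_0:=\pi(D-\mu),\qquad\tL:=\pi(D+\lambda+\nu)=\tau_0+\pi(\lambda-\li).
\end{gather*}
Let $\lL$ and $\lambda_+$ be the zeros of $\lambda+\nu+D$ and $\lambda+\nu-D$. They are simple, and $\lL<\li<0<\lambda_+<\lP$. On $(\lL,0)$ put $\tau:=\min(\tau_0,\tL)>0$.

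Write $\Gamma_\epsilon(z):=\Gamma(\frac12+\frac z{2i\epsilon})$. By \cite[\S2.1]{DM13}, the reflection coefficient $s$ and the scattering coefficient $d=S_{22}$ are
\begin{equation}\label{sd}
\begin{split}
s&=-\frac{i\epsilon\,2^{-i\mu/\epsilon}}{\sqrt\alpha\,k}\,\frac{\Gamma_\epsilon(\lP-\lambda)}{\Gamma_\epsilon(\lambda-\lP)}\,
\frac{\Gamma_\epsilon(\lambda+\nu+D)\Gamma_\epsilon(\lambda+\nu-D)}{\Gamma(\frac{\mu+D}{2i\epsilon})\Gamma(\frac{\mu-D}{2i\epsilon})},\\
d&=\frac{\Gamma_\epsilon(\lambda-\lP)\Gamma_\epsilon(\lambda-\li)}{\Gamma_\epsilon(\lambda+\nu+D)\Gamma_\epsilon(\lambda+\nu-D)} .
\end{split}
\end{equation}
The reflection formula for $\Gamma$ gives
\begin{equation}\label{unit}
1+ss^\#=\frac1{dd^\#}=\frac{\cosh(\pi(\lambda+\nu)/\epsilon)+\cosh(\pi\mu/\epsilon)}{\cosh(\pi(\lambda+\nu)/\epsilon)+\cosh(\pi D/\epsilon)} .
\end{equation}
For real $\lambda$ we have $ss^\#=\operatorname{sgn}(\lambda)|s|^2$. Hence $0<1-|s|^2\le Ce^{-\tau/\epsilon}$ on $(\lL,0)$, and $|s|\le Ce^{-|\lambda|/(C\epsilon)}$ for large real $\lambda$.

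\subsection{Asymptotic properties}
Let $\ell(z):=z\log(-iz)$ and $\eP:=e^{\pi(\lambda-\lP)/\epsilon}$. With $\ell_\pm:=\ell(\lambda+\nu\pm D)$, define
\begin{align*}
\Phi&:=-\mu\log2-\tfrac{i\pi}2(\lambda-\lP)+\ell(\lambda-\lP)+\tfrac12[\ell(\mu+D)+\ell(\mu-D)-\ell_+-\ell_-],\\
\Theta&:=\tfrac12[\ell_++\ell_--\ell(\lambda-\lP)-\ell(\lambda-\li)] .
\end{align*}

\begin{proposition}\label{stirling}
The functions $d$ and $(1+\eP)s$ are analytic and nonzero on $\overline{\mathbb C_+}$, apart from a simple zero of the latter at $k=0$. For a suitable square root $p$ of $-(1+\eP)s$, both $\log(pe^{-i\Phi/2\epsilon})$ and $\log(de^{-i\Theta/\epsilon})$ have asymptotic expansions in odd positive powers of $\epsilon$. These are uniform on compact subsets of $\overline{\mathbb C_+}\setminus\{\lL,\li,0,\lambda_+,\lP\}$.
\end{proposition}
\begin{proof}
We have $(1+\eP)\Gamma_\epsilon(\lP-\lambda)=2\pi\eP^{1/2}/\Gamma_\epsilon(\lambda-\lP)$. After this substitution, it suffices to check that no argument of $\ell$ above lies on the negative imaginary axis. Since $D$ is in the closed fourth quadrant, only $\lambda+\nu+D$ is in doubt. Write $D=D_1-iD_2$. Then
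\[
4\alpha(\lambda+\nu+D)=\mu^2+4\alpha\nu+D_1(4\alpha-D_1)+D_2^2+2iD_2(D_1-2\alpha).
\]
If the imaginary part is negative, then $D_1<2\alpha$ and the real part is positive. Now apply Stirling's series.
\end{proof}

As $\lambda\to\infty$, $\Phi=-\frac{i\pi}2\lambda+O(|\lambda|^{1/2})$. Since $\Im\ell(z)=-\frac\pi2|z|$ for real $z$, we find the following values on the real axis. The last row defines a function $\eta$ used in \S\ref{sec:H}.
\begin{equation}\label{table}
\begin{array}{c|cccc}
&\lambda\le\lL&\lL\le\lambda\le0&0\le\lambda\le\lambda_+&\lambda\ge\lambda_+\\\hline
\Im\Phi&-\tL/2&0&\tau_0/2&-\frac\pi2|\lambda-\lP|\\
\Im\Theta&0&-\tau/2&-\tau_0/2&\frac\pi2\max(\lP-\lambda,0)\\
\eta&-\tL/2&0&-\tau_0/2&\frac\pi2(\lP-\lambda)
\end{array}
\end{equation}
Thus $\eta>0$ on $(-\infty,\lL)\cup(0,\lP)$ and $\eta<0$ on $(\lP,\infty)$. Also $\eta+\Re\tau_0<0$ on $(0,\infty)$.

\section{The Riemann--Hilbert Problem}\label{sec:RHP}
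Let $2\theta:=-\lambda x-\frac12\lambda^2t$. In the frame \eqref{frame}, the inverse scattering theory of \cite[Appendix]{DM08} and \cite[\S3.1]{DM13} takes the following form. There is a unimodular matrix $\bPsi(k)$, analytic for $k^2\notin\mathbb R$ and with continuous boundary values, such that $\bPsi(0)=\mathbb I$ and
\begin{equation}\label{sym}
\bPsi(-k)=\sigma_3\bPsi(k)\sigma_3,\qquad\bPsi(-k^*)=\sigma_1\bPsi(k)^*\sigma_1 .
\end{equation}
On both edges of the first quadrant, its boundary values from inside and outside satisfy
\begin{equation}\label{jump}
\bPsi_{\rm in}=\bPsi_{\rm out}\begin{bmatrix}1&-s\\-s^\#&1+ss^\#\end{bmatrix}.
\end{equation}
The matrix $\mathbf M:=\bPsi e^{-i\theta\sigma_3/\epsilon}$ equals a diagonal constant plus $O(k^{-1})$ at infinity, and
\begin{equation}\label{recover}
\psi=\lim_{k\to\infty}kM_{12}/M_{22}.
\end{equation}

We define all matrices below in the first quadrant and extend them by \eqref{sym}. Call a matrix $\mathbf F$ \emph{symmetric} on a real $\lambda$-interval if this extension has no jump there. This means $\mathbf F=\sigma_1\mathbf F^*\sigma_1$ for $\lambda<0$ and $\mathbf F=\sigma_2\mathbf F^*\sigma_2$ for $\lambda>0$.

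Put $\bXi:=\bPsi p^{\sigma_3}$. The two triangular factorizations of \eqref{jump} show that the Jost matrices
\begin{equation}\label{jost}
\begin{split}
\bJ_-&:=\bPsi\bU(s)=\bXi\,\bU\Big(\frac{-1}{1+\eP}\Big)p^{-\sigma_3},\\
\bJ_+&:=\bPsi\bL(s^\#dd^\#)d^{-\sigma_3}=\bXi\,\bL(-\Pi)(pd)^{-\sigma_3}
\end{split}
\end{equation}
are symmetric on the whole real axis, with $\bJ_\pm(0)=\mathbb I$. Here, by \eqref{unit},
\[
\Pi:=(1+\eP)(1-dd^\#)=\frac{(1-e^{\tau_0/\epsilon})(1-e^{-\pi(\mu+D)/\epsilon})}{1+e^{(\tau_0-\tL)/\epsilon}} .
\]
The poles of $\bJ_-$ lie on $\Re\lambda=\lP$, and those of $\bJ_+$ lie on $\Re\lambda=\li$. Near compact subsets of the indicated intervals,
\begin{equation}\label{Pi}
\begin{aligned}
\Pi&=-e^{\tL/\epsilon}\big(1+O(e^{-1/(C\epsilon)})\big),&&(-\infty,\li),\\
\Pi&=-e^{\tau_0/\epsilon}\big(1+O(e^{-1/(C\epsilon)})\big),&&(\li,0),\\
\Pi&=1+O(|e^{\tau_0/\epsilon}|),&&(\li,\infty).
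\end{aligned}
\end{equation}
Finally, on $(\lL,0)$ the condition \eqref{jump} becomes
\begin{equation}\label{Xijump}
\bXi=\sigma_1\bXi^*\sigma_1\mathbf V,\qquad
\mathbf V:=\begin{bmatrix}(1+\eP)|s|&|s|\\-|s|&\dfrac{1-|s|^2}{(1+\eP)|s|}\end{bmatrix}.
\end{equation}

\section{The Function $H$}\label{sec:H}
Nothing constructed in this section depends on $\epsilon$.

\subsection{Basic construction. The auxiliary function $Y$}
For real $w$ and $\Delta$, let
\[
R(\lambda)^2:=(\lambda+w)^2-4\Delta=(\lambda-a)(\lambda-b),\qquad c(\lambda):=\tfrac12(w-\lambda).
\]
The roots $a,b$ will be the Riemann invariants of \eqref{dless}. The variables $w,\Delta$ are those used in \cite{DMM} to relate \eqref{dless} to the shallow water system.

Let $\mathcal P_0$ be the open set of $(w,\Delta)$ for which either $\Delta<0$ or $\lL<a\le b<0$. Choose $R\sim\lambda$ at infinity, with a cut that meets $\mathbb R$ only in $(\lL,0)$. Define real-analytic functions on $\mathcal P_0$ by
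\begin{equation}\label{XT}
T:=\frac2\pi\int_{\mathbb R}\frac{\eta(z)\,dz}{R(z)^3},\qquad X:=wT+\frac1\pi\int_{\mathbb R}\frac{(z+w)\eta(z)\,dz}{R(z)^3}.
\end{equation}
Integrals over $\mathbb R$ are principal values at infinity where necessary. The equations $(x,t)=(X,T)$ are hodograph equations in the sense of \cite{Tsarev}. With these values of $(x,t)$, set
\begin{equation}\label{H}
H(\lambda):=R(\lambda)K(\lambda),\qquad K(\lambda):=-x+tc(\lambda)+\frac1\pi\int_{\mathbb R}\frac{\eta(z)\,dz}{R(z)(z-\lambda)} .
\end{equation}
Then $\Im H=\eta$ at real points off the cut. Since $\eta(z)/R(z)=-\frac\pi2+O(|z|^{-1/2})$,
\begin{equation}\label{Hinf}
H=-\lambda\big(\tfrac12t\lambda+x+\tfrac{i\pi}2+o(1)\big),\qquad\lambda\to\infty .
\end{equation}
So $H-\Phi-2\theta$ is $o(\lambda)$, and it is real for large real $\lambda$. By reflection it is analytic at infinity.

\begin{proposition}\label{propY}
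On $\mathcal P_0$ we have
\[
H=R^3Y,\qquad Y(\lambda):=\frac1\pi\int_{\mathbb R}\frac{\eta(z)\,dz}{R(z)^3(z-\lambda)} .
\]
At fixed $\lambda$,
\begin{equation}\label{dH}
dH=-R\,(dx-c\,dt),\qquad X_a=c(b)T_a,\qquad X_b=c(a)T_b .
\end{equation}
Also $T_a=3Y(a)$, $T_b=3Y(b)$, and $\partial(X,T)/\partial(w,\Delta)=36Y(a)Y(b)$.

If $T\ge0$, then $\lambda(\lP-\lambda)Y$ maps $\mathbb C_+$ into itself, $Y>0$ on $[\lL,0]$, and $Y(\lP)<0$. In particular $Y$ has no zeros in $\overline{\mathbb C_+}$, and the Jacobian is positive.
\end{proposition}
\begin{proof}
Insert
\[
\frac1{z-\lambda}=\frac{z+\lambda+2w}{R(z)^2}+\frac{R(\lambda)^2}{R(z)^2(z-\lambda)}
\]
into \eqref{H} and use \eqref{XT}. This gives $K=R^2Y$, so $K(a)=K(b)=0$. At fixed $(x,t)$, differentiation of \eqref{H} gives $\partial_aH=-RK(a)/(2(\lambda-a))=0$, and likewise for $b$. This proves the formula for $dH$.

Differentiating $K(b)=0$ in $a$ gives $X_a=c(b)T_a$, and $T_a=3Y(a)$ follows from \eqref{XT}. The formulae with $a$ and $b$ exchanged are proved in the same way. The Jacobian follows from $c(a)-c(b)=\frac12(b-a)$ and $\partial(w,\Delta)/\partial(a,b)=\frac18(a-b)$, and by continuity when $a=b$.

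Next,
\[
(\lP-\lambda)Y(\lambda)=\frac T2+\int_{\mathbb R}\frac{z\,d\varpi(z)}{z-\lambda},\qquad d\varpi:=\frac{(\lP-z)\eta(z)}{\pi zR(z)^3}\,dz\ge0 .
\]
The kernel $\lambda z/(z-\lambda)$ has positive imaginary part for $\lambda\in\mathbb C_+$. For $\lambda\in[\lL,0]$, the kernel $z/(z-\lambda)$ is positive $\varpi$-almost everywhere. This proves the first two claims for $T\ge0$. The third follows from
\[
\lP Y(\lP)=-\frac T2+\frac1\pi\int_{\mathbb R}\frac{z\eta(z)\,dz}{R(z)^3(z-\lP)},
\]
whose integrand is nonpositive. At all other real points $\Im Y=\eta/R^3\neq0$.
\end{proof}

On $\mathcal P_0$ define
\[
v:=-\sqrt{ab},\qquad r:=\tfrac12(w-v)>0,\qquad m:=\tfrac12(w+v),\qquad\kappa:=\Phi(0)+H(0).
\]
Then $\Delta=rm$ and $R^2=(\lambda+v)^2+4r\lambda$. Wherever \eqref{XT} can be inverted, \eqref{dH} gives $R_t+(cR)_x=0$. Expanding at $\lambda=\infty$ and evaluating at $\lambda=0$, we get
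\begin{equation}\label{sw}
w_t+(\tfrac12w^2+\Delta)_x=0,\qquad\Delta_t+(w\Delta)_x=0,\qquad v_t+\tfrac12(vw)_x=0 .
\end{equation}
The first and last of these are equivalent to \eqref{rm} with $\epsilon=0$. Moreover $d\kappa=v(dx-\frac12w\,dt)$.

\subsection{The elliptic region and the sonic line}
\begin{proposition}\label{elliptic}
For each $t\ge0$ there is exactly one point $a=b=\lambda_{\rm c}(t)$ of $\mathcal P_0$ with $T=t$. The function $\lambda_{\rm c}$ is analytic and increases to $0$. Let $\xc(t)$ be the corresponding value of $X$. Then $(X,T)=(x,t)$ has an analytic solution on a neighborhood of $\{x\le\xc(t),\ t\ge0\}$, with $\Delta<0$ for $x<\xc(t)$. On $x=\xc(t)$ it satisfies $\Delta=0$ and $\Delta_x>0$.
\end{proposition}
\begin{proof}
On the diagonal $a=b=\lambda$, the function $T$ tends to $-\infty$ as $\lambda\downarrow\lL$ and to $+\infty$ as $\lambda\uparrow0$. Its derivative $6Y(\lambda)$ is positive wherever $T\ge0$. This gives $\lambda_{\rm c}$. The map $(X,T)$ is invertible near these points, and there $\Delta_x=1/(6Y(\lambda_{\rm c}))>0$.

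Fix $t\ge0$ and continue the solution toward smaller $x$. The Jacobian stays positive. So the continuation can stop at a finite $x_0<\xc(t)$ only if the root in $\mathbb C_+$ accumulates at some $z_0\in\mathbb R\cup\{\infty\}$. On its support, $\eta/R^3=\operatorname{sgn}(z)\eta/|R|^3$ is positive only on $(0,\lP)$. We exclude each case.
\begin{itemize}
\item If $z_0=\infty$, the positive part of $T$ is $O(|a|^{-3})$ and the negative part has size at least $1/(C|a|)$. This gives $T<0$.
\item If $z_0\in(\lL,0)$, then $z_0=\lambda_{\rm c}(t)$ and $x_0=\xc(t)$.
\item If $z_0$ is any other real point except $\lP$, Fatou's lemma gives $|T|\to\infty$.
\item If $z_0=\lP$, Fatou's lemma gives
\[
X-\tfrac12(3w+\lP)T=\frac1\pi\int_{\mathbb R}\frac{(z-\lP)\eta(z)}{R(z)^3}\,dz\to-\infty .
\]
\end{itemize}
Analytic dependence on $(x,t)$ follows from the implicit function theorem.
\end{proof}

\begin{lemma}\label{initial}
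For $t=0$ and $x<\xc(0)$, this solution satisfies $r=r_0$, $v=v_0$, and $\kappa=\nu x+\mu\log\cosh x$.
\end{lemma}
We prove the lemma at the end of \S\ref{sec:DZ}. That proof uses only the case $\Delta<0$ of the steepest descent analysis, which does not depend on the next subsection.

\subsection{The hyperbolic region}
Where $a<b$, write
\[
a=\lL+\xi^2,\qquad b=-\beta^2,
\]
so that $\mathcal P_0$ corresponds to $\xi,\beta<0$. The functions $X$, $T$, and $H(\lambda)$ for $\lambda\in\mathbb C_+$ continue analytically to the disc $\xi^2+\beta^2<|\lL|$. Indeed, for analytic $F$ the substitution $z=b+\zeta^2$ gives
\[
\int_0F(z)(z-b)^{-1/2}dz=2\int_{-\beta}F(b+\zeta^2)\,d\zeta,
\]
where only the lower limits are shown. The right side is analytic in $\beta$. For $\beta>0$ it contains the extra term $2\int_b^0F(z)(z-b)^{-1/2}dz$. The same argument applies at $\lL$. The integrals \eqref{XT} take this form after one integration by parts, because $\eta(0)=\eta(\lL)=0$.

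Consequently \eqref{H} and \eqref{dH} hold in the whole disc, once we redefine
\[
\eta:=-\tL\ \text{ on }(\lL,a)\text{ if }\xi>0,\qquad\eta:=-\tau_0\ \text{ on }(b,0)\text{ if }\beta>0 .
\]
We call $a$ \emph{saturated} if $\xi>0$, and $b$ saturated if $\beta>0$. In $\mathcal P_0$ both roots count as unsaturated. The fields continue as
\[
r=\tfrac14(\sqrt{-a}-\beta)^2>0,\qquad m=\tfrac14(\sqrt{-a}+\beta)^2>0,\qquad v=\beta\sqrt{-a}.
\]
The phase continues as $\kappa=\Phi(0)-H(0)$ for $\beta>0$, since $R(0)=|v|$ and $H(0)=0$ when $\beta=0$.

On the \emph{band} $a<\lambda<b$ the function $G:=iH$ is real. Put
\[
\HL:=H+i\tL,\qquad H^0:=H+i\tau_0 .
\]
Let $e\in\{a,b\}$ with $e\ne\lL,0$. Let $\widetilde H$ be $H$ if $e$ is unsaturated, and $\HL$ or $H^0$ if $e$ is a saturated $a$ or $b$, respectively. Then $\widetilde H/R$ is real on both sides of $e$ and is $O(|\lambda-e|^{-1/2})$, so it is analytic at $e$. Differentiating $\widetilde H$ in $e$ and comparing with \eqref{dH} gives
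\begin{equation}\label{local}
\widetilde H=R^3\big(\tfrac13T_e+O(\lambda-e)\big),
\end{equation}
with an analytic second factor.

\emph{The initial curve.} By Lemma~\ref{initial}, $\xc(0)$ is the zero of $m_0$. For $x>\xc(0)$ the initial data define analytic functions
\[
a_0=-(\sqrt{m_0}+\sqrt{r_0})^2,\qquad\beta_0=\sqrt{m_0}-\sqrt{r_0}.
\]
As a quadratic in $\tanh x$, the expression $(\lambda+v_0)^2+4r_0\lambda$ has discriminant $16\alpha\lambda((\lambda+\nu)^2-D^2)$. This is negative for $\lambda<\lL$. So $a_0-\lL\ge0$, and this function has an analytic square root $\xi_0$ that is negative near $\xc(0)$.

By Lemma~\ref{initial} and analytic continuation, $(X,T)(\xi_0,\beta_0)=(x,0)$ for all $x>\xc(0)$. Differentiating gives
\begin{equation}\label{initderiv}
-\tfrac12(b-a)T_\xi\,\xi_0'=\tfrac12(b-a)T_\beta\,\beta_0'=1 .
\end{equation}
No factor can vanish, so the signs found near $\xc(0)$ persist: $T_\xi<0<T_\beta$ and $\xi_0',\beta_0'>0$.

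At $\lambda=\li$ the quadratic changes sign only at $x_\infty(0)$, and it is negative for larger $x$. Hence $a_0$ tends to $\li$ from below as $x\to\infty$, and $\xi_0\uparrow\xi_\infty:=\sqrt{\li-\lL}$. The inequality $\mu^2+4\alpha\nu>0$ has two further consequences.
\begin{itemize}
\item At $x_\infty(0)$ it gives $|v_0|<|\li|$. Since $ab=v^2$, the root that equals $\li$ there is $a_0$, and $\xi_0=-\xi_\infty$. In particular $\lambda_{\rm c}(0)>\li$.
\item At the zero of $v_0$ it gives $(r_0+m_0)'>0$, and so $a_0'<0$. Hence the initial curve crosses $\beta=0$ before it crosses $\xi=0$.
\end{itemize}

Let $\mathcal P_1$ be the part of the disc with $\xi<\xi_\infty$ that lies on or above the initial curve. For $\xi\le\xi_0(\xc(0))$ we include the whole vertical chord, which starts at a sonic point. In $\mathcal P_1$, $\xi\ge0$ implies $\beta>0$.

The vertical segments of $\mathcal P_1$ are the fast characteristics, $dx=c(a)\,dt$. Cross-differentiation in \eqref{dH} gives $2(b-a)T_{ab}=3(T_b-T_a)$. Therefore, along a vertical segment,
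\begin{equation}\label{fast}
dH=-\tfrac12(\lambda-a)R\,dt,\qquad d\big[(b-a)^{3/2}T_\xi\big]=3\xi(b-a)^{1/2}dt .
\end{equation}
In the same way, $(b-a)^{3/2}T_\beta$ is constant on the chord $\beta=0$.

\begin{proposition}\label{hyp}
The following statements hold in $\mathcal P_1$.
\begin{enumerate}
\item[(a)] $T\ge0$ and $T_\beta>0$. If $\xi\le0$, then $T_\xi<0$.
\item[(b)] If $\beta>0$, then $-H^0/R$ maps $\mathbb C_+$ into itself, and $H^0<0$ on $(b,0]$.
\item[(c)] $0<G<\tau_0$ on the band.
\item[(d)] $T\to\infty$ at the top of every vertical segment.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $\beta>0$ and $T\ge0$. The function $H^0/R$ is real on $(a,0)$. To the left of $a$ we have $\eta+\tau_0>0$ and $R<0$; for $\xi>0$ this uses $a<\li$. To the right of $0$ we have $\eta+\Re\tau_0<0$ and $R>0$. So $\Im(H^0/R)\le0$ on $\mathbb R$.

Apart from an inverse square root singularity at $a$, the function $H^0/R+\frac12T\lambda$ is bounded. The Poisson formula therefore gives $\Im(H^0/R)<0$ in $\mathbb C_+$. Hence $H^0/R$ has negative derivative on $(a,0)$. By \eqref{local} it vanishes at $b$, and $T_b<0$. This proves (b) and $T_\beta=-2\beta T_b>0$ at such points.

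If $\beta<0$ and $T\ge0$, then $T_\beta>0$ by Proposition~\ref{propY}. On $\beta=0$, $T_\beta$ keeps the sign it has on the initial curve. Since $T\ge0$ at the foot of each segment, $T$ increases along the whole segment. The claim about $T_\xi$ follows from \eqref{fast}. This proves (a), and with it (b) in general.

By \eqref{fast}, $G(\lambda)$ increases along a segment until $\lambda$ meets a saturated $b$, where $G=\tau_0$. In the other direction, move down the segment and then, if necessary, to the left along the initial curve. By \eqref{dH}, $G(\lambda)$ decreases until $\lambda$ meets an unsaturated endpoint, where $G=0$. This proves (c).

For (d), fix a point of the segment and take $\lambda>a$ close to $a$. Before the segment ends, $G(\lambda)$ must rise to $\tau_0(\lambda)$. It starts near $0$ if $\xi\le0$, and near $\tL(a)<\tau_0(a)$ if $\xi>0$. Its rate of increase is $O((\lambda-a)^{3/2})$. So the time required is unbounded as $\lambda\downarrow a$.
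\end{proof}

Thus each level set $T=t$ of $\mathcal P_1$ is a graph over $-\sqrt{\lambda_{\rm c}(t)-\lL}<\xi<\xi_\infty$ that starts at the sonic point. Along it,
\begin{equation}\label{level}
dx=-\tfrac12(b-a)T_\xi\,d\xi .
\end{equation}
The map $(X,T)$ is a local diffeomorphism wherever $T_\xi\neq0$.

\begin{definition}\label{adm}
A point of $\mathcal P_1$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $T_\xi<0$;
\item[(A2)] $G<\tL$ on $(a,b)$;
\item[(A3)] either $\xi\le0$, or $\partial_\lambda\HL<0$ on $(\lL,a)$.
\end{enumerate}
The set $\mathcal G$ is the union of $\{x\le\xc(t),\ t\ge0\}$ and the image of the admissible points under $(X,T)$.
\end{definition}

\begin{proposition}\label{geometry}
The admissible set is open in $\mathcal P_1$, and $b>\li$ on it. It meets each vertical segment in an initial interval, which is the whole segment exactly when $a\ge\li$. It contains the part of the chord $\beta=0$ that lies in $\mathcal P_1$. It also contains all points with $T<t_{\rm b}$, where
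\[
t_{\rm b}:=\min\{T:\ T_\xi=0\}\in(0,\infty).
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{hyp}(c), (A2) can fail only at $\lambda<\li$. It does fail if $b\le\li$. Indeed, $b$ is then saturated, because unsaturated values of $b$ exceed $\lambda_{\rm c}(0)$. By \eqref{local}, just to the left of $b$,
\[
\tL-G=\pi(\lambda-\li)+O(|\lambda-b|^{3/2})<0.
\]
Since $b\downarrow a$ at the top of a segment, the whole segment is admissible exactly when $a\ge\li$.

By \eqref{fast}, three quantities increase along a segment: $G$ on the band, $\partial_\lambda\HL$ on $(\lL,a)$, and $(b-a)^{3/2}T_\xi$ when $\xi>0$. So a point above an inadmissible point is inadmissible.

Now let $\lL<\lambda<\li$. Suppose the level curve of $T$ through a given point reaches $\xi=\sqrt{\lambda-\lL}$ at $x=x_\lambda$, with $T_\xi<0$ on the way. Then
\begin{equation}\label{xint}
\HL(\lambda)=-\int_{x_\lambda}^xR\,dx' .
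\end{equation}
If $\lambda$ is in the band, then $x_\lambda>x$ and $\tL-G=\int_x^{x_\lambda}|R|\,dx'>0$. If $\xi>0$ and $\lambda<a$, then $x_\lambda<x$ and $\partial_\lambda R>0$ on the path, so $\partial_\lambda\HL<0$. Hence every point is admissible on a level curve along which $T_\xi<0$.

This applies to the initial curve. Along $\beta=0$ the band shrinks with time and $G$ decreases, by \eqref{dH}. So that chord is admissible too.

To prove openness, note that near an admissible point with $\xi\ge0$, \eqref{xint} gives (A2) and (A3) for $\lambda$ near $a$. If $\xi>0$, the jump of $\eta'$ at $\lL$ gives
\begin{equation}\label{log}
\partial_\lambda\HL=\frac{\tL'(\lL)}{2\pi}\log(\lambda-\lL)+O(1),\qquad\tL'(\lL)>0,
\end{equation}
which secures (A3) near $\lL$. The remaining inequalities are strict on compact sets.

Finally, $T_\xi$ vanishes somewhere, since otherwise every point would be admissible. This can happen only for $\xi>0$, where $b$ decreases with time. By \eqref{initderiv} and \eqref{fast}, it cannot happen on a segment before the time $4/(3a_0')$, with $a_0'$ evaluated at the foot. This bound tends to infinity as $\xi\downarrow0$ and as $\xi\uparrow\xi_\infty$. So the minimum $t_{\rm b}$ exists and is positive.
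\end{proof}

\subsection{Key properties of $H$}
Call a parameter point \emph{regular} if either it belongs to the solution of Proposition~\ref{elliptic} with $x\le\xc(t)$, or it is admissible with $\xi\beta\ne0$. Let $I$ be the interval obtained from $(\lL,0)$ by deleting $(\lL,a]$ if $a$ is saturated and $[b,0)$ if $b$ is saturated. Let $\Lambda$ be large.

\begin{proposition}\label{key}
At a regular point, $y:=H^{2/3}$ is analytic on $\mathbb C_+\cup I$ and real on $I$, and $y/R^2$ has no zeros on that set. On $\mathbb R\setminus I$ we have $H\ne0$. Along the following connected set, $\arg H=\frac32\arg y$ has a continuous determination with the stated values:
\[
\begin{array}{ll}
|\lambda|=\Lambda,\ \Im\lambda\ge0:&\pi<\arg H<3\pi,\\
{[-\Lambda,\lL]},\ a\text{ unsaturated}:&2\pi<\arg H\le3\pi,\\
{[-\Lambda,a]},\ a\text{ saturated}:&\pi<\arg H<3\pi,\\
(0,\Lambda],\text{ and }[b,0]\text{ if }b\text{ is saturated}:&0<\arg H<2\pi,\\
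\lambda=0,\ b\text{ unsaturated}:&\arg H=0 .
\end{array}
\]
Moreover, $\Im H^0<0$ on $(0,\infty)$. If $b$ is saturated, then $\Im H^0<0$ also in $\mathbb C_+$ near $(b,0]$. If $a$ is saturated, then $\Im\HL<0$ on $(-\infty,\lL)$ and in $\mathbb C_+$ near $[\lL,a)$.
\end{proposition}
\begin{proof}
The first row is allowed by \eqref{Hinf}, in which the bracket has positive imaginary part.

In $\mathcal P_0$ take $y=R^2Y^{2/3}$. By Proposition~\ref{propY}, $\arg Y$ is $0$ on $[\lL,0]$ and $\pi$ at $\lP$. It lies in $(-\pi,0)$ on $(-\infty,\lL)$, in $(0,\pi)$ on $(0,\lP)$, and in $(\pi,2\pi)$ on $(\lP,\infty)$. Adding $3\arg R$ gives the table.

Otherwise $b$ is saturated. We first find the sign of $H$ at the real points where $\Im H=0$.
\begin{itemize}
\item $H(0)<0$, by Proposition~\ref{hyp}(b).
\item $H(\lP)<0$. This holds in $\mathcal P_0$, and $H(\lP)$ decreases along the initial curve and along vertical segments.
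\item If $\xi>0$, then $H(\lL)>0$, by (A3) and $\HL(a)=0$.
\item If $\xi<0$, then $H<0$ on $[\lL,a)$. Indeed, as $x$ increases along the level curve of $T$, $H(\lambda)$ increases until $a=\lambda$, where it vanishes.
\end{itemize}
Now traverse the real axis from $-\Lambda$, passing above $a$ if it is unsaturated. The argument of $H$ starts in $(2\pi,3\pi)$. If $\xi<0$, it equals $3\pi$ on $[\lL,a)$ and drops to $3\pi/2$ at $a$, by \eqref{local}. If $\xi>0$, it passes through $2\pi$ at $\lL$. In both cases it then stays in $(\pi,2\pi)$ until $\lambda=0$, because $G>0$ and $\eta<0$. It lies in $(0,\pi)$ on $(0,\lP)$ and in $(\pi,2\pi)$ beyond $\lP$.

This final value agrees with the determination on the semicircle. So $H$ has no zeros in $\mathbb C_+$, by the argument principle. The behavior of $y$ on $I$ follows from reflection and \eqref{local}.

The last assertions follow from \eqref{table}, Proposition~\ref{hyp}(b), (A3), and \eqref{log}. Near $(b,0]$ we use that $\arg(H^0/R)$ is slightly greater than $\pi$ and $\arg R$ is slightly positive.
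\end{proof}

\section{Steepest Descent Analysis}\label{sec:DZ}
\begin{proposition}\label{regular}
Near every regular point,
\[
\psi\sim e^{i\kappa/\epsilon}\sum_{n\ge0}(i\epsilon)^n\mathcal A_n,\qquad\mathcal A_0=\sqrt r,
\]
uniformly, with smooth real coefficients. The expansion of $\psi e^{-i\kappa/\epsilon}$ may be differentiated any number of times in $x$ and $t$.
\end{proposition}

\subsection{Parametrix construction}
\subsubsection{The outer matrix}
Put $N_\pm:=(k\pm i\sqrt r)^2+m$, so that $N_+N_-=R^2$. In the closed first quadrant, every zero of $R^2$ is a zero of $N_-$, except that a saturated $b$ is a zero of $N_+$. Define
\begin{equation}\label{W}
\bW:=(N_+/N_-)^{\sigma_2/4}=\mathbb I+i\sigma_2\sqrt r\,k^{-1}+O(k^{-2}),
\end{equation}
continued from infinity along the axes. For real $k$ this is a real rotation. For imaginary $k$ the ratio $N_+/N_-$ is real.

It follows that $\bW$ is symmetric for $\lambda>0$ and to the left of the real zeros of $R^2$ (near $(-\infty,\lL]$, if these zeros are not real). If $b$ is saturated, then $\bW(0)=\mathbb I$ and $\bW$ is symmetric on $(b,0)$. Otherwise $v<0$, so $\bW(0)=i\sigma_2$, and $\bW(i\sigma_2)^{-1}$ is symmetric on both sides of $\lambda=0$.

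\subsubsection{The Airy matrices}
Consider the system
\begin{equation}\label{airy}
\frac{d\bB}{dh}=\Big(\frac i2\sigma_3+\frac{\sigma_2}{6h}\Big)\bB .
\end{equation}
It has a formal solution $\mathbf F(h)e^{ih\sigma_3/2}$, where $\mathbf F=\mathbb I+O(h^{-1})$ is a series in $h^{-1}$. For each integer $j$ there is a unique solution $\bB_j$ with this expansion in the sector $|\arg h-j\pi|<\pi$. The symmetries of \eqref{airy} and uniqueness give
\begin{equation}\label{Bsym}
\mathbf F(-h)=\sigma_2\mathbf F(h)\sigma_2,\qquad\bB_j=\sigma_1\bB_j^*\sigma_1\ \text{ on }\arg h=j\pi .
\end{equation}

In the variable $\zeta=h^{2/3}$, the matrix $\mathbf A(\zeta):=\zeta^{-\sigma_2/4}\bB_2$ solves a system with polynomial coefficients, equivalent to Airy's equation. So $\mathbf A$ is entire. This gives $\bB_j(e^{3\pi i}h)=i\sigma_2\bB_j(h)$, and with \eqref{Bsym} it gives $\bB_0=\bB_3\,i\sigma_2$. The Stokes matrices are alternately upper and lower triangular, and the last relation determines them:
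\begin{equation}\label{stokes}
\bB_3=\bB_2\bU(-1),\qquad\bB_1=\bB_2\bL(-1),\qquad\bB_0=\bB_1\bU(1).
\end{equation}

\subsubsection{The global parametrix}
Choose $\Lambda$ large, then $\omega>0$ small, and then strips above the real axis that are sufficiently thin. Divide $\mathbb C_+$ into the cells listed below. The cells are kept fixed while the parameters vary near the given regular point. In each cell we model one of $\bPsi,\bXi,\bJ_\pm$. This defines a parametrix $\dot\bPsi$ through \eqref{jost} and $\bXi=\bPsi p^{\sigma_3}$.

\begin{enumerate}
\item[(E)] For $|\lambda|>\Lambda$, set $\dot\bPsi:=\bW e^{i(H-\Phi)\sigma_3/2\epsilon}$.
\item[(L)] If $a$ is unsaturated, set $\dot\bJ_-:=\bW e^{i(H-\Phi)\sigma_3/2\epsilon}$ in a strip above $[-\Lambda,\lL+\omega]$.
\item[(O)] If $b$ is unsaturated, set $\dot\bJ_-:=\bW(i\sigma_2)^{-1}e^{-i(H+\Phi)\sigma_3/2\epsilon}$ in a strip above $[-\omega,\omega]$.
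\item[(D)] In half-discs of radius $\omega$ about a saturated $a$ or $b$, set respectively
\[
\dot\bJ_+:=\bW\bB_2(\HL/\epsilon)\mathbf D_{\rm L},\qquad\dot\bJ_+:=\bW\sigma_3\bB_1(H^0/\epsilon)\sigma_3\mathbf D_0,
\]
where $\mathbf D_j:=(pd\,e^{-\tau_j/2\epsilon})^{-\sigma_3}$. By \eqref{local} and the signs of $T_\xi$ and $T_\beta$, we may let $\arg\HL$ run from $2\pi$ on the left of $a$ to $\pi/2$ on the band. Likewise $\arg H^0$ runs from $\pi$ on the right of $b$ to $5\pi/2$ on the band.
\item[(S)] Set $\dot\bJ_+:=\bW e^{i(H-\Phi-2\Theta)\sigma_3/2\epsilon}$ in the following strips, with the half-discs removed: above $[\omega,\Lambda]$ if $b$ is unsaturated, above $[b,\Lambda]$ if $b$ is saturated, and above $[-\Lambda,a]$ if $a$ is saturated.
\item[(B)] In the remaining cell, the \emph{bulk}, set
\begin{equation}\label{bulk}
\dot\bXi:=\bW\bB_2(H/\epsilon)=\big(\epsilon^{-2/3}yN_+/N_-\big)^{\sigma_2/4}\mathbf A(\epsilon^{-2/3}y).
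\end{equation}
\end{enumerate}

By Proposition~\ref{key}, $yN_+/N_-$ is analytic and nonzero in the bulk. So \eqref{bulk} is analytic there. In $\mathcal P_0$ this function equals $N_+^2Y^{2/3}$, which is analytic in $(w,\Delta)$ across $\Delta=0$. Thus the collision of $a$ and $b$ on the sonic line has no effect on the construction.

The models in (D) are analytic at $a$ and $b$ for the same reason. At $b$ we use $\sigma_3\bW\sigma_3=\bW^{-1}$. No cell meets the poles of the Jost matrix used in it, because a saturated $a$ is less than $\li$ and a saturated $b$ is greater.

\subsection{Mismatch of the parametrix}
Let $\bE:=\bPsi\dot\bPsi^{-1}$, extended by \eqref{sym}, and let $\mathbf v$ be its jump matrix.

\subsubsection{The real axis}
By \eqref{table} and $\Im H=\eta$, the exponents in (E), (L), (O), and (S) are real multiples of $i\sigma_3$ on the real axis. So these models are symmetric. Hence $\bE$ has no jump under (L), (O), and (S), and it is analytic at $k=0$. Under (E) we have $\mathbf v-\mathbb I=O(e^{-|\lambda|/(C\epsilon)})$.

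In (D), the factor in front of $\mathbf D_j$ is symmetric on the saturated half of the diameter, by \eqref{Bsym}. By analyticity it is symmetric on the whole diameter. By \eqref{unit},
\[
|pd|^2e^{-\tau_j/\epsilon}=1+O(e^{-1/(C\epsilon)}),
\]
with $C$ independent of $\omega$. The Airy factors are $O(e^{C\omega^{3/2}/\epsilon})$. So $\mathbf v-\mathbb I$ is exponentially small if $\omega$ is small.

The bulk meets the real axis in a compact part of $I$. There $\arg(yN_+/N_-)=2\pi$. To see this, note that the function is real and nonzero. The two arguments are $2\pi$ and $0$ at the left end if $a$ is unsaturated, and both are $\pi$ on the band if $a$ is saturated.

By \eqref{Bsym} and \eqref{stokes}, $i\sigma_2\mathbf A(\zeta)\bU(-1)$ is symmetric for $\zeta>0$, and hence for all real $\zeta$. Therefore $\dot\bXi\bU(-1)$ is symmetric, which means that
\[
\dot\bXi=\sigma_1\dot\bXi^*\sigma_1\dot{\mathbf V},\qquad\dot{\mathbf V}:=\begin{bmatrix}1&1\\-1&0\end{bmatrix}.
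\]
Comparing with \eqref{Xijump}, we get $\mathbf v=\dot\bXi\dot{\mathbf V}^{-1}\mathbf V\dot\bXi^{-1}$. The $(1,2)$ entry of $\dot{\mathbf V}^{-1}\mathbf V-\mathbb I$ is $O(e^{-\tau/\epsilon})$, and the other entries are $O(e^{-\tau/\epsilon}+\eP)$.

Extend $G$ by zero off the band. The first and second columns of $\dot\bXi$ are $O(\epsilon^{-1/3}e^{G/2\epsilon})$ and $O(\epsilon^{-1/3}e^{-G/2\epsilon})$. Hence
\[
\mathbf v-\mathbb I=O\big(\epsilon^{-2/3}(e^{(G-\tau)/\epsilon}+\eP)\big).
\]
This is exponentially small, by (A2) and Proposition~\ref{hyp}(c). At and near a sonic point it is enough that $G$ is small.

\subsubsection{The cell boundaries}
We compare each model with \eqref{bulk} on the boundary of its cell. Proposition~\ref{key} identifies the $\bB_j$ that has the expansion $\mathbf Fe^{iH\sigma_3/2\epsilon}$ there, and Proposition~\ref{stirling} applies to $p$ and $d$. For (E) this is $\bB_2$, and no triangular factor is left over.

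For the strips, \eqref{jost} and \eqref{stokes} give the following expressions for the bulk model of $\bJ_\pm$. The last column is the size of the triangular entry after conjugation by the exponential on its left.
\[
\begin{array}{lll}
\text{(L)}&\bW\bB_3\,\bU\big(\frac{\eP}{1+\eP}\big)p^{-\sigma_3}&O(|\eP e^{iH/\epsilon}|)\\[3pt]
\text{(O)}&\bW\bB_0(i\sigma_2)^{-1}\bU\big(\frac{\eP}{1+\eP}\big)p^{-\sigma_3}&O(|\eP e^{-iH/\epsilon}|)\\[3pt]
\text{(S), right}&\bW\bB_1\bL(1-\Pi)(pd)^{-\sigma_3}&O(e^{\Im H^0/\epsilon})\\[3pt]
\text{(S), left}&\bW\bB_2\bL(-\Pi)(pd)^{-\sigma_3}&O(e^{\Im\HL/\epsilon})
\end{array}
\]
The first two entries are exponentially small because $\Im H\ge0$ on $(-\infty,\lL]$ and $H(0)$ is real. The last two are exponentially small by \eqref{Pi} and Proposition~\ref{key}. These comparisons also hold on the edges that the strips share with each other and with (E).

On the arc between a half-disc and the bulk, $\arg H$ is near $3\pi/2$. With $H^j$ denoting $\HL$ or $H^0$, the bulk model of $\bJ_+$ is
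\[
\bW\mathbf F(H/\epsilon)\,e^{iH^j\sigma_3/2\epsilon}\,\bL(-\Pi e^{-\tau_j/\epsilon})\,\mathbf D_j .
\]
By \eqref{stokes}, the local model has the same form. The triangular factor is replaced by $\bL(1)$, and $\mathbf F(H/\epsilon)$ is replaced by $\mathbf F(\HL/\epsilon)$ or $\sigma_3\mathbf F(H^0/\epsilon)\sigma_3$. By \eqref{Pi}, the difference between the triangular factors contributes an exponentially small term if $\omega$ is small. On the arc between a half-disc and (S), the expansion of $\bB_2$ or $\bB_1$ applies directly.

Thus on every cell boundary, $\mathbf v$ has an asymptotic expansion $\mathbb I+\sum_{n\ge1}\epsilon^n\mathbf v_n$. It is conjugate by $\bW$ to a product of factors $\mathbf F^{\pm1}$, $\sigma_3\mathbf F^{\pm1}\sigma_3$, and $e^{f\sigma_3}$, where $f$ is an odd series in $\epsilon$. By \eqref{Bsym}, as formal series,
\begin{equation}\label{parity}
\mathbf v(-\epsilon)=\sigma_2\mathbf v(\epsilon)\sigma_2 .
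\end{equation}
These expansions are uniform near the given point, and they can be differentiated in $(x,t)$. Differentiating an exponentially small term costs only powers of $\lambda$ and $\epsilon^{-1}$.

\subsection{Error analysis}
The matrix $\bE$ has a diagonal limit at infinity. Write $\bE=\bE(\infty)\bE_0$. Then $\bE_0$ solves a normalized Riemann--Hilbert problem on a fixed piecewise smooth contour, with $\mathbf v-\mathbb I=O(\epsilon)$ in $L^1\cap L^\infty$. It is therefore given by a Neumann series \cite{Zhou}.

The contour avoids $k=0$. So $\bE_0(0)$ and $\bE_1:=\lim_{k\to\infty}k(\bE_0-\mathbb I)$ have differentiable asymptotic expansions in powers of $\epsilon$, with leading terms $\mathbb I$ and $0$. The limit is taken away from the axes. By \eqref{sym}, $\bE_0(0)$ is diagonal.

At the origin, (O) or (S) gives $\dot\bJ_\mp(0)=e^{-i\kappa\sigma_3/2\epsilon}$. Since $\bJ_\mp(0)=\mathbb I$, we obtain $\bE(\infty)=e^{i\kappa\sigma_3/2\epsilon}\bE_0(0)^{-1}$. Now \eqref{recover} and \eqref{W} yield
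\[
\psi=e^{i\kappa/\epsilon}\mathcal A,\qquad\mathcal A:=\frac{\sqrt r+(\bE_1)_{12}}{\bE_0(0)_{11}^2}.
\]
By \eqref{parity} and \eqref{sym}, the formal series for $\bE_0$ satisfies
\[
\bE_0(k;-\epsilon)=\sigma_2\bE_0(k;\epsilon)\sigma_2=\bE_0(k^*;\epsilon)^* .
\]
Hence $\mathcal A(-\epsilon)=\mathcal A(\epsilon)^*$ as formal series. This proves Proposition~\ref{regular}.

\begin{proof}[Proof of Lemma~\ref{initial}]
Take $t=0$ and $x<\xc(0)$. The case $\Delta<0$ of Proposition~\ref{regular} gives
\[
\sqrt{r_0}\,e^{i(\nu x+\mu\log\cosh x)/\epsilon}=\sqrt r\,e^{i\kappa/\epsilon}+O(\epsilon)
\]
as $\epsilon\downarrow0$ through all positive values. This forces the amplitudes to agree, and then the phases. Finally $v=\kappa_x=v_0$.
\end{proof}

\section{The Transition Characteristics and the Proof of Theorem~\ref{main}}\label{sec:energy}
It remains to treat the admissible points with $\xi=0$ or $\beta=0$.

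\begin{proposition}\label{transition}
Near each admissible point with $\xi\beta=0$, the expansion of Proposition~\ref{regular} holds uniformly, with smooth real coefficients.
\end{proposition}
\begin{proof}
By Proposition~\ref{geometry}, the point lies on an admissible characteristic arc $\mathcal C$ with $0\le t\le t_0$, where $t_0$ exceeds the time of the point. In a thin tube around $\mathcal C$, the dispersionless solution $\mathbf u_0=(r,m)$ is analytic and has positive components. Proposition~\ref{regular} applies in the tube off $\mathcal C$.

After shrinking the tube, extend $\mathbf u_0$ smoothly to $\mathbb R\times[0,t_0]$, keeping it positive and making it constant for large $|x|$. Write \eqref{rm} as
\[
\mathcal N[\mathbf u]:=\mathbf u_t+\sigma_1\partial_x\frac{\delta\mathcal H}{\delta\mathbf u}=0,\qquad
\mathcal H:=\int\Big(\frac12rm(r+m)+\frac{\epsilon^2r_x^2}{8r}\Big)dx .
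\]
Let $\mathbf u_\epsilon$ be the pair $(r,m)$ of the exact solution $\psi$. Let $\chi$ be a smooth cutoff, supported in the tube and equal to $1$ near $\mathcal C$. Put
\[
\mathbf w_\epsilon:=\mathbf u_0+\chi(\mathbf u_\epsilon-\mathbf u_0).
\]
The source $\mathcal N[\mathbf w_\epsilon]$ vanishes near $\mathcal C$. By Proposition~\ref{regular}, it has an expansion in powers of $\epsilon^2$ with smooth, compactly supported coefficients. Its leading term is the dispersionless residual of $\mathbf u_0$.

We solve this forced problem formally. Each correction $\mathbf u_n$ satisfies a linear strictly hyperbolic system with smooth coefficients, a compactly supported source, and zero initial data. For every $N$ we obtain a finite sum
\[
\tilde{\mathbf u}=(\tilde r,\tilde m)=\mathbf u_0+\epsilon^2\mathbf u_1+\cdots
\]
such that $\mathbf g:=\mathcal N[\mathbf w_\epsilon]-\mathcal N[\tilde{\mathbf u}]$ is $O(\epsilon^N)$ together with its first $x$-derivative.

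The difference $\mathbf e=(e_1,e_2):=\mathbf w_\epsilon-\tilde{\mathbf u}$ has compact support and vanishes at $t=0$. It satisfies
\[
\mathbf e_t+\sigma_1\mathbf G_x=\mathbf g,\qquad\mathbf G:=\frac{\delta}{\delta\mathbf e}\int\mathfrak h\,dx .
\]
Here $\mathfrak h$ is the density of $\mathcal H$ at $\tilde{\mathbf u}+\mathbf e$ minus its affine part at $\tilde{\mathbf u}$. With $\tilde w:=\tilde r+\tilde m$,
\[
\mathfrak h=\tilde we_1e_2+\tfrac12(\tilde m+e_2)e_1^2+\tfrac12(\tilde r+e_1)e_2^2+\frac{\epsilon^2}{8(\tilde r+e_1)}\Big(e_{1x}-\frac{\tilde r_x}{\tilde r}e_1\Big)^2 .
\]
As long as $\|e_1\|_\infty$ is below a small fixed constant, the energy
\[
\mathcal E:=\int(\mathfrak h-\tilde we_1e_2)\,dx
\]
is comparable to $\int(e_1^2+e_2^2+\epsilon^2e_{1x}^2)\,dx$.

Let $\mathfrak h_t$ and $\mathfrak h_x$ denote derivatives of the coefficients of $\mathfrak h$. Since $\sigma_1\partial_x$ is skew-adjoint,
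\[
\frac{d\mathcal E}{dt}=\int\big(\mathfrak h_t-\tilde w_te_1e_2+\tilde w\,\mathbf e\cdot\mathbf G_x+\mathbf g\cdot(\mathbf G-\tilde w\sigma_1\mathbf e)\big)\,dx .
\]
The identity $\mathbf e_x\cdot\mathbf G=\frac d{dx}(\mathfrak h-e_{1x}\mathfrak h_{e_{1x}})-\mathfrak h_x$ and integration by parts give
\[
\int\tilde w\,\mathbf e\cdot\mathbf G_x\,dx=\int\Big(\tilde w\mathfrak h_x-\tilde w_x\big(\mathbf e\cdot\mathfrak h_{\mathbf e}+2e_{1x}\mathfrak h_{e_{1x}}-\mathfrak h\big)-\tilde w_{xx}e_1\mathfrak h_{e_{1x}}\Big)dx .
\]
Every term not involving $\mathbf g$ is at least quadratic in $(e_1,e_2,\epsilon e_{1x})$ and at most quadratic in $(e_2,\epsilon e_{1x})$. So these terms are $O(\mathcal E)$. After one integration by parts, the term involving $\mathbf g$ is $O(\epsilon^N(\mathcal E^{1/2}+\mathcal E))$.

Gronwall's inequality gives $\mathcal E=O(\epsilon^{2N})$. Then $\|e_1\|_\infty^2\le C\mathcal E/\epsilon$ is small. By continuity in time, the estimate holds on all of $[0,t_0]$, and $\psi$ does not vanish in the tube.

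Near $\mathcal C$, therefore, $|\psi|^2$ has an expansion in powers of $\epsilon^2$ in $L^\infty$, and $\epsilon\,\partial_x\arg\psi$ has one in $L^2$. Both have smooth coefficients. We recover $\epsilon\arg\psi$ by integrating in $x$ from a nearby curve on which Proposition~\ref{regular} applies. It has a uniform expansion in powers of $\epsilon^2$, with leading term $\kappa$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The map $(X,T)$ is a local diffeomorphism at every parameter point used in Definition~\ref{adm}. By Propositions~\ref{elliptic} and~\ref{geometry}, $\mathcal G$ is relatively open. Propositions~\ref{regular} and~\ref{transition} give the expansion near each of these parameter points.

If two of them had the same image, we would have two expansions of the same function $\psi$ on an open set. Then $r$ and $\kappa$ would agree there, and so would $a$ and $b$. In the hyperbolic region the sign of $\beta$ is that of $v$, and the sign of $\xi$ is that of $a_x$. So the two points coincide, and the coefficients are single-valued on $\mathcal G$.

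Undoing \eqref{frame} gives \eqref{expansion}. In the original coordinates, $A_n=\mathcal A_n/\sqrt\alpha$ and $S=\kappa+x/\alpha-t/(2\alpha^2)$. The system \eqref{dless} follows from \eqref{sw}. The initial values follow from Lemma~\ref{initial} and analyticity.

Statement (i) follows from Proposition~\ref{elliptic} and $Q=\alpha\Delta/r$.

For (ii), the curve $x_\infty(t)$ is the segment $\xi=-\xi_\infty$. It exists for all time by Proposition~\ref{hyp}(d). All points with $\xi\le-\xi_\infty$ are admissible, and by \eqref{level} they cover $\xc(t)<x\le x_\infty(t)$. In the moving frame, \eqref{sw} gives $\xc'=w=-\lambda_{\rm c}(t)\to0$. Also $x_\infty'=c(a)\to-\li=\mu+\nu$, because $b\downarrow a=\li$. Adding $1/\alpha$ gives the stated limits.

For (iii), let $t<t_{\rm b}$. The whole level curve $T=t$ is admissible. Along it $x\to\infty$ as $\xi\uparrow\xi_\infty$, because the characteristic speeds are bounded. By \eqref{level}, $a_x$ blows up at time $t_{\rm b}$.

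Statement (iv) is contained in Proposition~\ref{geometry}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CG} R. Carles and C. Gallo, ``WKB analysis of generalized derivative nonlinear Schr\"odinger equations without hyperbolicity,'' \texttt{arXiv:1612.04149}, 2016.
\bibitem{DVZ} P. Deift, S. Venakides, and X. Zhou, ``New results in small dispersion KdV by an extension of the steepest descent method for Riemann--Hilbert problems,'' \textit{Internat. Math. Res. Notices}, \textbf{1997}, 286--299, 1997.
\bibitem{DZ} P. Deift and X. Zhou, ``A steepest descent method for oscillatory Riemann--Hilbert problems: asymptotics for the mKdV equation,'' \textit{Ann. Math.}, \textbf{137}, 295--370, 1993.
\bibitem{DL} B. Desjardins and C.-K. Lin, ``On the semiclassical limit of the general modified NLS equation,'' \textit{J. Math. Anal. Appl.}, \textbf{260}, 546--571, 2001.
\bibitem{DLT} B. Desjardins, C.-K. Lin, and T.-C. Tso, ``Semiclassical limit of the derivative nonlinear Schr\"odinger equation,'' \textit{Math. Models Methods Appl. Sci.}, \textbf{10}, 261--285, 2000.
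\bibitem{DM08} J. C. DiFranco and P. D. Miller, ``The semiclassical modified nonlinear Schr\"odinger equation I: Modulation theory and spectral analysis,'' \textit{Physica D}, \textbf{237}, 947--997, 2008.
\bibitem{DM13} J. C. DiFranco and P. D. Miller, ``The semiclassical modified nonlinear Schr\"odinger equation II: asymptotic analysis of the Cauchy problem. The elliptic region for transsonic initial data,'' \textit{Contemp. Math.}, \textbf{593}, 2013. \texttt{arXiv:1208.1541}.
\bibitem{DMM} J. C. DiFranco, P. D. Miller, and B. K. Muite, ``On the modified nonlinear Schr\"odinger equation in the semiclassical limit: supersonic, subsonic, and transsonic behavior,'' \textit{Acta Math. Sci.}, \textbf{31B}, 2011. \texttt{arXiv:1111.1036}.
\bibitem{GLT} J. Giesselmann, C. Lattanzio, and A. E. Tzavaras, ``Relative energy for the Korteweg theory and related Hamiltonian flows in gas dynamics,'' \textit{Arch. Ration. Mech. Anal.}, \textbf{223}, 2017. \texttt{arXiv:1510.00801}.
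\bibitem{JLPS} R. Jenkins, J. Liu, P. Perry, and C. Sulem, ``The derivative nonlinear Schr\"odinger equation: global well-posedness and soliton resolution,'' \textit{Quart. Appl. Math.}, \textbf{78}, 33--73, 2020.
\bibitem{LL} P. D. Lax and C. D. Levermore, ``The small dispersion limit of the Korteweg--de Vries equation I, II, III,'' \textit{Comm. Pure Appl. Math.}, \textbf{36}, 1983.
\bibitem{TVZ} A. Tovbis, S. Venakides, and X. Zhou, ``On semiclassical (zero dispersion limit) solutions of the focusing nonlinear Schr\"odinger equation,'' \textit{Comm. Pure Appl. Math.}, \textbf{57}, 877--985, 2004.
\bibitem{Tsarev} S. P. Tsarev, ``Poisson brackets and one-dimensional Hamiltonian systems of hydrodynamic type,'' \textit{Soviet Math. Dokl.}, \textbf{31}, 488--491, 1985.
\bibitem{WZ} R. Wong and L. Zhang, ``Global asymptotics of Hermite polynomials via Riemann--Hilbert approach,'' \textit{Discrete Contin. Dyn. Syst. Ser. B}, \textbf{7}, 661--682, 2007.
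\bibitem{Zhou} X. Zhou, ``The Riemann--Hilbert problem and inverse scattering,'' \textit{SIAM J. Math. Anal.}, \textbf{20}, 966--986, 1989.
\end{thebibliography}
\end{document}
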